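\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\supp}{\operatorname{supp}}
\def\<{\langle}
\def\>{\rangle}

\title[A short proof of the maximal velocity estimate]{A short proof of the maximal velocity estimate for photons in non-relativistic QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a non-relativistic particle coupled to the quantized electromagnetic field, at energies below the ionization threshold. Bony, Faupin and Sigal proved that the expected number of photons beyond the distance $ct$ decays as a power of $t$ whenever $c$ exceeds the speed of light. We give a short proof of their theorem, based on Duhamel's formula for the annihilation operator and on the explicit kernel of the free photon propagator. The proof also improves the decay of this expected number to $O(t^{-1})$, for every such $c$.
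\end{abstract}

\maketitle

\section{Introduction}

In units where the speed of light and $\hbar$ equal $1$, the light emitted by an atom should not be found at time $t$ much farther than $t$ from it. For a free field, this can be read off from the explicit solution of the equations of motion. For quantized radiation interacting with non-relativistic matter, it is a theorem of Bony, Faupin and Sigal \cite{BoFaSi}. We show here that the interacting case, too, follows quickly from the free solution.

We work with the model of \cite{BoFaSi}. The one-photon space is $\fh=\mathrm{L}^2(\R^3;\C^2)$, with momentum $k\in\R^3$ and polarization index $\lambda=1,2$. The states of the system belong to $\cH=\mathrm{L}^2(\R^3_x;\cF)$, where $\cF$ is the bosonic Fock space over $\fh$ (our conventions are listed in Appendix \ref{sB}). The Hamiltonian is
\begin{equation}
H:=\Pi^2+H_f+V(x),\qquad \Pi:=p+A(x),\qquad p:=-\ii\nabla_x .
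\end{equation}
Here $V$ is a real potential, $p^2$-bounded with relative bound zero, and $H_f:=\d\Gamma(\omega)$ with $\omega(k)=|k|$. The vector potential is
\begin{equation}
A(x):=\frac{1}{\sqrt2}\big(a^*(g_x)+a(g_x)\big),\qquad
g_x(k,\lambda):=\frac{\kappa(k)}{|k|^{\frac12}}\,\ve_\lambda(k)\,e^{-\ii k\cdot x},
\end{equation}
where the ultraviolet cut-off $\kappa\in\mathrm{C}_0^\infty(\R^3)$ includes the charge, which need not be small. The polarization vectors $\ve_1(k),\ve_2(k)$ are orthonormal and satisfy $k\cdot\ve_\lambda(k)=0$.

The position of a photon is described by $y:=\ii\nabla_k$, and $\d\Gamma(\one_{|y|\ge R})$ counts the photons outside the ball of radius $R$. Since $y$ differentiates in $k$, the regularity of the polarization vectors plays a role. In \cite{BoFaSi} it enters through the estimates on the coupling functions at the beginning of Section 2, which use $|\partial_k^m\ve_\lambda(k)|\lesssim|k|^{-|m|}$. We need less. With $k_\perp:=(k_1,k_2)$, we suppose that $\ve_\lambda$ is of class $\mathrm{C}^2$ on $\{k_\perp\ne0\}$ and that
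\begin{equation}\label{pol}
|\partial_k^m\ve_\lambda(k)|\lesssim|k_\perp|^{-|m|},\qquad|m|\le2 .
\end{equation}
This also covers the usual choice $\ve_1=(k_2,-k_1,0)/|k_\perp|$, $\ve_2=(k/|k|)\wedge\ve_1$, which is singular along an axis.

Finally, the ionization threshold is
\begin{equation*}
\Sigma:=\lim_{R\to\infty}\inf\big\{\<\varphi,H\varphi\>;\ \varphi\in\D(H),\ \|\varphi\|=1,\ \varphi(x)=0\text{ for }|x|<R\big\}.
\end{equation*}
We prove the following.

\begin{theorem}\label{t1}
Let $\chi\in\mathrm{C}_0^\infty((-\infty,\Sigma))$ and $c>1$. Then, uniformly in $t>0$ and $u\in\D(\d\Gamma(\<y\>)^{\frac12})$,
\begin{equation}\label{main}
\Big\|\d\Gamma\big(\one_{|y|\ge ct}\big)^{\frac12}e^{-\ii tH}\chi(H)u\Big\|
\lesssim\<t\>^{-\frac12}\big\|\big(\d\Gamma(\<y\>)+1\big)^{\frac12}u\big\| .
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{BoFaSi}. That result has a smooth cut-off $F(|y|/ct)$, with $0\le F\le\one_{[1,\infty)}$, on the left, and the factor $t^{-\gamma}$, with $\gamma<\min(\frac12(1-\frac1c),\frac1{10})$, on the right. The exponent $\frac12$ in \eqref{main} cannot be increased in general (Remark \ref{sharp}).

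The proof in \cite{BoFaSi} conjugates $H$ by a generalized Pauli--Fierz transformation and then bounds the Heisenberg derivative of a propagation observable. This requires commutator expansions for the non-smooth symbol $|k|$, a bound on the growth of $\d\Gamma(|k|^{-\delta})$ along the evolution, and the invariance of $\D(\d\Gamma(\<y\>^\beta))$ under $\chi(H)$. None of these steps occurs below. With $\psi_t=e^{-\ii tH}\chi(H)u$, the left hand side of \eqref{main} is the norm, in the region $|y|\ge ct$, of the $\cH$-valued one-photon wave function $k\mapsto a_\lambda(k)\psi_t$. This function obeys the free equation of motion with a source, and the source is controlled by conservation of energy and by the localization of the particle. Duhamel's formula therefore reduces \eqref{main} to a bound on $e^{-\ii t|k|}$, whose kernel is the Poisson kernel at imaginary height. The only results on $H$ that we quote are its self-adjointness and the exponential decay below $\Sigma$, both of which are also quoted in \cite{BoFaSi}.

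Propagation observables are also used for massive bosons in \cite{DeGe}, for a single massless particle in \cite{So}, and for minimal photon velocity bounds in \cite{FaSi}. For the weakly coupled spin-boson model, De Roeck and Kupiainen \cite{DeKu} reduce minimal velocity bounds to one-boson estimates by means of a polymer expansion. Our argument is closer to the existence proofs for ground states. It rests on the pull-through formula (see \cite{Fr}), whose time-dependent form is standard in the construction of asymptotic fields (see \cite{FrGrSc}). Localizing photons through the regularity of $k\mapsto a_\lambda(k)\psi$ is an idea used for ground states by G\'erard \cite{Ge} and by Griesemer, Lieb and Loss \cite{GrLiLo}. The use of $\ii[H,x]=2\Pi$ to remove the infrared singularity appears in \cite{BaFrSi} and, as a shift of $a_\lambda(k)$, in \cite{GrLiLo}; it goes back to Pauli and Fierz \cite{PaFi}. The use of Plancherel's theorem in time in Lemma \ref{duh} is familiar from Kato's theory of smooth operators \cite{Ka}.

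Section \ref{s2} contains the Duhamel formula and the proof of Theorem \ref{t1}. The estimates used there are proved in Section \ref{s3} (source terms) and Section \ref{s4} (free propagation). Two appendices collect the facts we need about $H$ and about Fock space.

\section{Proof of Theorem \ref{t1}}\label{s2}

For $\psi\in\cH$, let $a\psi$ denote the function $(k,\lambda)\mapsto a_\lambda(k)\psi$. It belongs to $\fh\otimes\cH$ if and only if $\psi\in\D(N^{\frac12})$, where $N=\d\Gamma(1)$. In that case, for any self-adjoint $B\ge0$ on $\fh$,
\begin{equation}\label{dG}
\big\|\d\Gamma(B)^{\frac12}\psi\big\|=\big\|B^{\frac12}a\psi\big\|_{\fh\otimes\cH}
\end{equation}
(see Appendix \ref{sB}). On $\fh\otimes\cH$, functions of $k$ and $y$ act on the first factor and operators on $\cH$ act on the second. In particular, $H$ commutes with $k$ and $y$. We set
\begin{equation*}
K:=|k|+H,\qquad\|w\|_\sigma:=\|\<y\>^\sigma w\| .
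\end{equation*}
Thus $\|w\|_\sigma$ is the norm of $w$ in the Sobolev space $\mathrm{H}^\sigma$ of scalar or vector-valued functions of $k$.

Fix $E<\Sigma$ with $\supp\chi\subset(-\infty,E)$, and let $P:=\one_{(-\infty,E]}(H)$ and $\Pb:=1-P$. If $XP$ and $X^*P$ are bounded, we write $PX$ for the bounded operator $(X^*P)^*$ and put
\begin{equation*}
X^\flat:=PX+\Pb XP .
\end{equation*}
This is $X$ with the block $\Pb X\Pb$ removed, so that $X^\flat P=XP$. By Lemma \ref{poly}, the operators $x_j^\flat$ and $\Pi_j^\flat$ are well defined and bounded. Now let
\begin{align}
\rho_x(k)&:=\sqrt2\,\kappa(k)|k|^{-\frac12}\big(e^{-\ii k\cdot x}-1\big),\nonumber\\
T_j(k)&:=P\Pi_j\,\rho_x(k)+\Pb\rho_x(k)\,\Pi_jP-\frac{\ii}{\sqrt2}\,\kappa(k)|k|^{\frac12}x_j^\flat ,\qquad j=1,2,3,\label{T}
\end{align}
and define $Q,S:\cH\to\fh\otimes\cH$ by
\begin{equation}\label{QS}
(Qv)(k,\lambda):=\frac{\ii}{\sqrt2}\,g_0(k,\lambda)\cdot x^\flat v,\qquad
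(Sv)(k,\lambda):=\ve_\lambda(k)\cdot T(k)v .
\end{equation}
The operator $Q$ is a shift of $a$, and $S$ is the source in the equation of motion after this shift. It is of order $|k|^{\frac12}$ at the origin, whereas $g_x$ is of order $|k|^{-\frac12}$. Lemma \ref{src} shows that
\begin{equation}\label{reg}
\|Qv\|_{1/2}\lesssim\|v\|,\qquad\|T_jv\|_{7/4}\lesssim\|v\| .
\end{equation}

Let $\widehat\chi$ be the Schwartz function such that $\chi(r)=\int_\R\widehat\chi(\tau)e^{-\ii\tau r}\,\d\tau$. The proof rests on the following identity.

\begin{theorem}\label{t2}
Let $u\in\D(N^{\frac12})$ and $\psi_t:=e^{-\ii tH}\chi(H)u$. Then $a\psi_t\in\fh\otimes\cH$ and
\begin{equation}\label{rep}
a\psi_t=-Q\psi_t+\int_\R\widehat\chi(\tau-t)\,W_\tau\,\d\tau ,
\end{equation}
where
\begin{equation}\label{W}
W_\tau:=e^{-\ii\tau K}(au+Qu)-\ii\int_0^\tau e^{-\ii sK}Se^{-\ii(\tau-s)H}u\,\d s .
\end{equation}
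\end{theorem}

We deduce Theorem \ref{t1} from this identity before proving it.

\begin{proof}[Proof of Theorem \ref{t1}]
Normalize $u$ so that $\|(\d\Gamma(\<y\>)+1)^{\frac12}u\|=1$. By \eqref{dG}, we have to show that $\|\one_{|y|\ge ct}\,a\psi_t\|\lesssim\<t\>^{-\frac12}$. From \eqref{dG} and \eqref{reg} we get
\begin{equation}\label{crude}
\|au+Qu\|_{1/2}\lesssim1,\qquad\|Q\psi_t\|_{1/2}\lesssim1,\qquad\|W_\tau\|\lesssim\<\tau\> .
\end{equation}
Together with \eqref{rep}, this settles the case $t\le1$. Let $t\ge1$. The second bound in \eqref{crude} gives $\|\one_{|y|\ge ct}\,Q\psi_t\|\lesssim t^{-\frac12}$, so only the integral in \eqref{rep} remains.

For $|\tau|\le\sqrt c\,t$, we use the lemmas of Section \ref{s4}, with $R=ct$ and $\nu=\sqrt c$. Since $e^{-\ii\tau K}=e^{-\ii\tau H}e^{-\ii\tau|k|}$, the first estimate of Lemma \ref{free} applies to the first term of \eqref{W}. The $\lambda$-component of the integral in \eqref{W} is
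\begin{equation*}
\sum_{j=1}^3\ve_{\lambda,j}(k)\int_0^\tau e^{-\ii s|k|}w_{j,s}\,\d s,\qquad w_{j,s}:=e^{-\ii sH}T_je^{-\ii(\tau-s)H}u .
\end{equation*}
By \eqref{reg}, $s\mapsto w_{j,s}$ is continuous in $\mathrm{H}^{7/4}$ and $\|w_{j,s}\|_{7/4}\lesssim1$, so Lemma \ref{duh} applies to it. We obtain
\begin{equation*}
\big\|\one_{|y|\ge ct}\,W_\tau\big\|\lesssim t^{-\frac12},\qquad|\tau|\le\sqrt c\,t .
\end{equation*}
As $\widehat\chi\in\mathrm{L}^1(\R)$, these values of $\tau$ contribute $O(t^{-\frac12})$.

For $|\tau|>\sqrt c\,t$, we have $|\tau-t|\ge(1-c^{-\frac12})|\tau|$, hence $|\widehat\chi(\tau-t)|\lesssim\<\tau\>^{-3}$. By the last bound in \eqref{crude}, these values of $\tau$ contribute $O(t^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $f\in\fh$ have compact support in $\R^3\setminus\{0\}$. For an $\cH$-valued function $w$, write
\begin{equation*}
\<f,w\>_\fh:=\sum_{\lambda=1,2}\int\overline{f(k,\lambda)}\,w(k,\lambda)\,\d k\in\cH ,
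\end{equation*}
and let $Q(f)v:=\<f,Qv\>_\fh$, $S(f)v:=\<f,Sv\>_\fh$. The operator
\begin{equation*}
b(f):=a(f)^\flat+Q(f)
\end{equation*}
is antilinear in $f$. By \eqref{aHf} and Theorem \ref{sa}, it is bounded, and $\|b(f)\|\lesssim\|f\|$ as long as $\supp f$ stays in a fixed compact subset of $\R^3\setminus\{0\}$.

We compute its commutator with $H$, as a form on $\D(H)$. Let $G(x):=\<f,g_x\>_\fh\in\C^3$. Since $P$ commutes with $H$, the pull-through formula \eqref{pull} gives
\begin{equation*}
\big[a(f)^\flat,H\big]=a(\omega f)^\flat+\sqrt2\,\big(P\Pi\cdot G(x)+\Pb\,G(x)\cdot\Pi P\big).
\end{equation*}
Equation \eqref{Hz} with $\zeta=x_j$, together with its adjoint, gives $[x^\flat,H]=2\ii\,\Pi^\flat$. Since $Q(f)=\frac{\ii}{\sqrt2}G(0)\cdot x^\flat$, it follows that
\begin{equation*}
\big[Q(f),H\big]=-\sqrt2\,G(0)\cdot\Pi^\flat .
\end{equation*}
We add these two relations and use $\sqrt2(g_x-g_0)=\ve_\lambda\rho_x$. The last term of \eqref{T} contributes $-Q(\omega f)$ to $S(f)$, so the result is
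\begin{equation}\label{comm}
\big[b(f),H\big]=b(\omega f)+S(f).
\end{equation}

By \eqref{comm} and antilinearity, again as forms on $\D(H)$,
\begin{equation*}
\partial_s\Big(e^{-\ii sH}\,b(e^{\ii s\omega}f)\,e^{-\ii(\tau-s)H}\Big)=\ii\,e^{-\ii sH}S(e^{\ii s\omega}f)\,e^{-\ii(\tau-s)H}.
\end{equation*}
Integration from $0$ to $\tau$ yields an identity between bounded operators,
\begin{equation}\label{duhamel}
b(f)e^{-\ii\tau H}=e^{-\ii\tau H}b(e^{\ii\tau\omega}f)-\ii\int_0^\tau e^{-\ii sH}S(e^{\ii s\omega}f)\,e^{-\ii(\tau-s)H}\,\d s .
\end{equation}
We apply it to $u$. Note that $a(f)^\flat u=\<f,au+\Pb z\>_\fh$, where $z:=aPu-au$. The function $z$ is square integrable on $\supp f$, because $u\in\D(N^{\frac12})$ and $Pu\in\D(H_f)$. Thus \eqref{duhamel} reads
\begin{equation*}
b(f)e^{-\ii\tau H}u=\big\<f,\,W_\tau+e^{-\ii\tau K}\Pb z\big\>_\fh .
\end{equation*}
Multiply by $\widehat\chi(\tau-t)$ and integrate over $\tau$. Since $\psi_t=P\psi_t$, the left hand side becomes $b(f)\psi_t=\<f,a\psi_t+Q\psi_t\>_\fh$. The term containing $z$ becomes $\<f,e^{-\ii tK}\chi(K)\Pb z\>_\fh$, and this vanishes because $K=|k|+H\ge E$ on the range of $\Pb$. As $f$ is arbitrary, \eqref{rep} holds for almost every $k$. Its right hand side lies in $\fh\otimes\cH$ by \eqref{reg}, hence so does $a\psi_t$.
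\end{proof}

\begin{remark}\label{sharp}\rm
The exponent $\frac12$ is optimal already for $\kappa=0$. Let $\phi$ be a normalized eigenfunction of $p^2+V$ with eigenvalue $e_0<\Sigma$, and let $\Omega$ be the Fock vacuum. Choose $\chi$ and a normalized $f\in\mathrm{C}_0^\infty(\R^3\setminus\{0\};\C^2)$ such that $\chi(e_0+|k|)=1$ on $\supp f$. For $u=\phi\otimes a^*(e^{\ii t(|k|-2ck_1)}f)\Omega$, we have $\|(\d\Gamma(\<y\>)+1)^{\frac12}u\|\lesssim\<t\>^{\frac12}$. At time $t$, the photon wave function is $f$ translated in $y$ by the distance $2ct$. Hence the left hand side of \eqref{main} tends to $1$ as $t\to\infty$.
\end{remark}

\section{Estimates on the source terms}\label{s3}

Here we prove \eqref{reg}. We use the Sobolev embedding $\mathrm{W}^{m,q}(\R^3)\subset\mathrm{H}^\sigma(\R^3)$, valid for $1<q\le2$ and $\sigma=m-3(\frac1q-\frac12)\ge0$ (see \cite[Chapter V]{St}), in the two cases
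\begin{equation}\label{sob}
\mathrm{W}^{1,3/2}\subset\mathrm{H}^{1/2},\qquad\mathrm{W}^{2,12/7}\subset\mathrm{H}^{7/4}.
\end{equation}
The functions below are singular at most on the axis $k_\perp=0$. Almost every line parallel to a coordinate axis misses this set. Their pointwise derivatives, being integrable, are therefore also their weak derivatives.

\begin{lemma}\label{src}
For all $v\in\cH$, we have $\|Qv\|_{1/2}\lesssim\|v\|$ and $\|T_jv\|_{7/4}\lesssim\|v\|$.
\end{lemma}

\begin{proof}
The function $g_0$ has compact support and, by \eqref{pol},
\begin{equation*}
|g_0|+|\nabla_kg_0|\lesssim|k|^{-\frac12}|k_\perp|^{-1}\le|k_3|^{-\frac12}|k_\perp|^{-1}.
\end{equation*}
The right hand side is locally in $\mathrm{L}^{3/2}$, so $g_0\in\mathrm{H}^{1/2}$ by \eqref{sob}. Since $x_j^\flat$ is bounded, the first estimate follows.

Next, Leibniz' rule and $|e^{-\ii k\cdot x}-1|\le|k||x|$ give
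\begin{equation*}
\<x\>^{-2}\big|\partial_k^m\rho_x(k)\big|+\big|\partial_k^m\big(\kappa(k)|k|^{\frac12}\big)\big|\lesssim|k|^{-\frac32}\,\one_{\supp\kappa}(k),\qquad|m|\le2 .
\end{equation*}
The right hand side is in $\mathrm{L}^{12/7}$. By \eqref{sob}, $\kappa|k|^{\frac12}\in\mathrm{H}^{7/4}$, which takes care of the last term of \eqref{T}. For the same reason $\|\rho_x\|_{7/4}\lesssim\<x\>^2$, and hence
\begin{equation*}
\big\|\<x\>^{-2}\rho_x\,v\big\|_{7/4}^2=\int\<x\>^{-4}\|\rho_x\|_{7/4}^2\,\|v(x)\|_\cF^2\,\d x\lesssim\|v\|^2 .
\end{equation*}
The first two terms of \eqref{T} are $M_j^*\<x\>^{-2}\rho_x$ and $\Pb\<x\>^{-2}\rho_xM_j$, where $M_j:=\<x\>^2\Pi_jP$. The operator $M_j$ does not depend on $k$ and is bounded by Lemma \ref{poly}. This proves the second estimate.
\end{proof}

\section{Some one-photon estimates}\label{s4}

In this section $\nu>1$ is fixed, and all constants are independent of $R>0$. Recall that tensoring with the identity does not change the norm of an operator. The next lemma therefore holds for $\cH$-valued functions as well.

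\begin{lemma}\label{free}
For $|s|\le R/\nu$,
\begin{equation*}
\big\|\one_{|y|\ge R}\,e^{-\ii s|k|}\<y\>^{-\frac12}\big\|\lesssim R^{-\frac12},\qquad
\big\|\one_{|y|\ge R}\,e^{-\ii s|k|}\<y\>^{-\frac74}\big\|\lesssim R^{-\frac32}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\sigma\in\{\frac12,\frac74\}$ and $\eta:=\frac12(1-\frac1\nu)$. Since $\|\<y\>^{-\sigma}\one_{|y|>\eta R}\|\le\<\eta R\>^{-\sigma}$, we may insert $\one_{|y|\le\eta R}$ on the right. For $z>0$, the integral kernel of $e^{-z|k|}$ in the $y$-representation is the Poisson kernel \cite[Chapter III]{St},
\begin{equation*}
\frac{1}{\pi^2}\,\frac{z}{\big(z^2+|y-y'|^2\big)^2}.
\end{equation*}
By analyticity this remains true for $\operatorname{Re}z>0$. Take $z=\delta+\ii s$ with $0<\delta\le R$. If $|y|\ge R$ and $|y'|\le\eta R$, then $|y-y'|-|s|\ge\eta|y|$, so that
\begin{equation*}
\operatorname{Re}\big(z^2+|y-y'|^2\big)\ge|y-y'|^2-s^2\ge\eta^2|y|^2 .
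\end{equation*}
In this region the kernel is therefore $O(R|y|^{-4})$. Bounding the operator norm by the Hilbert--Schmidt norm, we find
\begin{equation*}
\big\|\one_{|y|\ge R}\,e^{-z|k|}\<y\>^{-\sigma}\one_{|y|\le\eta R}\big\|^2\lesssim R^{-3}\int_{|y'|\le R}\<y'\>^{-2\sigma}\,\d y' .
\end{equation*}
The integral is $O(R^2)$ for $\sigma=\frac12$ and $O(1)$ for $\sigma=\frac74$. As $\delta\to0$, $e^{-z|k|}$ converges strongly to $e^{-\ii s|k|}$, and the lemma follows.
\end{proof}

The last lemma is needed only because \eqref{pol} allows a singular axis. Under the bounds $|\partial_k^m\ve_\lambda|\lesssim|k|^{-|m|}$ used in \cite{BoFaSi}, the proof of Lemma \ref{src} gives $\|Sv\|_{7/4}\lesssim\|v\|$, and Lemma \ref{free} applies directly to the integrand in \eqref{W}.

\begin{lemma}\label{duh}
Let $\ve$ be a component of $\ve_1$ or $\ve_2$. Let $s\mapsto w_s\in\mathrm{H}^{7/4}(\R^3;\cH)$ be continuous, with $\|w_s\|_{7/4}\le1$. Then, for $|\tau|\le R/\nu$,
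\begin{equation*}
\big\|\one_{|y|\ge R}\,\ve(k)\,I\big\|\lesssim R^{-\frac12},\qquad\text{where }\ I:=\int_0^\tau e^{-\ii s|k|}w_s\,\d s .
\end{equation*}
\end{lemma}

\begin{proof}
We smooth $\ve$ at the scale $1/R$. Fix $\eta>0$ with $(1-\eta)\nu>1$. Let $\varphi$ be an even Schwartz function on $\R^3$ with integral $1$, whose Fourier transform is supported in $\{|y|<\eta\}$, and set
\begin{equation*}
\ve^R(k):=\int\ve(k-q/R)\,\varphi(q)\,\d q .
\end{equation*}
This function is bounded uniformly in $R$. In the $y$-representation, it acts by convolution with a distribution supported in $\{|y|<\eta R\}$. Hence Lemma \ref{free}, with $(1-\eta)R$ and $(1-\eta)\nu$ in place of $R$ and $\nu$, gives
\begin{equation}\label{smooth}
\big\|\one_{|y|\ge R}\,\ve^RI\big\|\lesssim\big\|\one_{|y|\ge(1-\eta)R}\,I\big\|\lesssim|\tau|R^{-\frac32}\le R^{-\frac12}.
\end{equation}

It remains to bound $\|(\ve-\ve^R)I\|$. We have $|\ve(k+q)+\ve(k-q)-2\ve(k)|\lesssim|q|^2|k_\perp|^{-2}$, by \eqref{pol} and Taylor's formula if $|q|\le|k_\perp|/2$, and because $\ve$ is bounded otherwise. Since $\varphi$ is even, it follows that
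\begin{equation*}
|\ve(k)-\ve^R(k)|^2\lesssim\min\big(1,(R|k_\perp|)^{-4}\big)=\int_0^1\one_{|k_\perp|\le\mu^{-1/4}/R}\,\d\mu .
\end{equation*}
On any sphere $|k|=r$, the set $\{|k_\perp|\le\delta\}$ has area at most $4\pi\delta^2$. Thus, with $\d\sigma_r$ the surface measure,
\begin{equation}\label{sphere}
\sup_{r>0}\int_{|k|=r}|\ve-\ve^R|^2\,\d\sigma_r\lesssim R^{-2}\int_0^1\mu^{-\frac12}\,\d\mu\lesssim R^{-2}.
\end{equation}
For $r\in\R$, let $J_r:=\int_0^\tau e^{-\ii sr}w_s\,\d s\in\mathrm{H}^{7/4}(\R^3;\cH)$, so that $I(k)=J_{|k|}(k)$. Since $\<y\>^{-\frac74}\in\mathrm{L}^2(\R^3)$, Fourier inversion and the Cauchy--Schwarz inequality give $\sup_k\|J_r(k)\|_\cH\lesssim\|J_r\|_{7/4}$. Using polar coordinates, \eqref{sphere}, and Plancherel's theorem in $s$, we conclude that
\begin{equation*}
\big\|(\ve-\ve^R)I\big\|^2\lesssim R^{-2}\int_\R\|J_r\|_{7/4}^2\,\d r\le2\pi R^{-2}|\tau|\lesssim R^{-1}.
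\end{equation*}
Together with \eqref{smooth}, this proves the lemma.
\end{proof}

\appendix

\section{Properties of the Hamiltonian $H$}\label{sA}

We rely on two published results. Neither depends on the choice of polarization vectors, since a change of these conjugates $H$ by a unitary operator commuting with $x$, $p$ and $H_f$.

\begin{theorem}[Self-adjointness \cite{HaHe,Hi}]\label{sa}
The operator $H$ is self-adjoint on $\D(p^2+H_f)$ and bounded from below.
\end{theorem}

\begin{theorem}[Exponential decay \cite{Gr}]\label{exp}
If $\delta>0$ and $E+\delta^2<\Sigma$, then $e^{\delta|x|}\one_{(-\infty,E]}(H)$ is bounded.
\end{theorem}

By Theorem \ref{sa} and the closed graph theorem, the graph norms of $H$ and $p^2+H_f$ are equivalent. In particular $H_f$ and, by \eqref{aHf}, $\Pi_j$ are $H$-bounded.

\begin{lemma}\label{poly}
Let $E<\Sigma$, $P=\one_{(-\infty,E]}(H)$, and let $\zeta$ be a polynomial in $x$. Then $\zeta P$ maps $\cH$ boundedly into $\D(H)$, the operators $\zeta\Pi_jP$ are bounded, and
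\begin{equation}\label{Hz}
H\zeta P=\zeta HP-2\ii\,\nabla\zeta\cdot\Pi P-(\Delta\zeta)P .
\end{equation}
\end{lemma}

\begin{proof}
We argue by induction on the degree $n$ of $\zeta$, the case $n=0$ being clear. By Leibniz' rule, \eqref{Hz} holds with $\zeta$ replaced by $\zeta(x)\theta(x/L)$, where $\theta\in\mathrm{C}_0^\infty(\R^3)$ equals $1$ near $0$. The operators $\<x\>^nP$ and $\<x\>^nHP=\<x\>^nP\,HP$ are bounded by Theorem \ref{exp}, and $\<x\>^{n-1}\Pi_jP$ is bounded by the induction hypothesis. By dominated convergence, the right hand side of \eqref{Hz} converges strongly to a bounded operator as $L\to\infty$. Since $H$ is closed, $\zeta P$ maps $\cH$ boundedly into $\D(H)$ and \eqref{Hz} holds. Finally, $\zeta\Pi_jP=\Pi_j\zeta P+\ii(\partial_j\zeta)P$ is bounded.
\end{proof}

\section{Creation and annihilation operators}\label{sB}

A vector $\psi\in\cH$ is a sequence $(\psi_n)_{n\ge0}$, where $\psi_n$ is a function of $x$ and a symmetric function of $n$ photon variables $(k_i,\lambda_i)$. For an operator $B$ on $\fh$, $\d\Gamma(B)$ acts on $\psi_n$ as $\sum_{i=1}^nB_i$, where $B_i$ is $B$ acting on the $i$-th photon. One sets
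\begin{equation*}
(a_\lambda(k)\psi)_n:=\sqrt{n+1}\;\psi_{n+1}(k,\lambda,\,\cdot\,),\qquad a(f)\psi:=\<f,a\psi\>_\fh ,
\end{equation*}
and $a^*(f)$ is the adjoint of $a(f)$. By symmetry of $\psi_n$, the squares of both sides of \eqref{dG} equal $\sum_{n\ge1}n\|B_1^{1/2}\psi_n\|^2$. In the same way, $\||k|^{\frac12}a\psi\|=\|H_f^{1/2}\psi\|$ for all $\psi\in\D(H_f^{1/2})$. With the commutation relation $[a(f),a^*(g)]=\<f,g\>$, this gives the standard bounds
\begin{equation}\label{aHf}
\big\|a^\#(f)(H_f+1)^{-\frac12}\big\|\le\big\||k|^{-\frac12}f\big\|+\|f\|,\qquad a^\#=a\text{ or }a^* .
\end{equation}

Let $f\in\fh$ have compact support in $\R^3\setminus\{0\}$, and let $G(x):=\<f,g_x\>_\fh$. The vector field $G$ is smooth, and it is bounded together with its derivatives. It is divergence free because $k\cdot\ve_\lambda(k)=0$, so that $\Pi\cdot G=G\cdot\Pi$. From $[a(f),H_f]=a(\omega f)$ and $[a(f),\Pi]=G/\sqrt2$, we obtain the pull-through formula
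\begin{equation}\label{pull}
[a(f),H]=a(\omega f)+\sqrt2\,\Pi\cdot G(x)=a(\omega f)+\sqrt2\,G(x)\cdot\Pi .
\end{equation}
The left hand side is understood as the form $\<a^*(f)\phi,H\psi\>-\<H\phi,a(f)\psi\>$. The computation is immediate on the algebraic tensor product of $\mathrm{C}_0^\infty(\R^3_x)$ with the Fock vectors having finitely many photons, all of bounded momentum. This space is a core for $p^2+H_f$. By \eqref{aHf} and Theorem \ref{sa}, \eqref{pull} extends to all $\phi,\psi\in\D(H)$.

\end{document}
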